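\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\m}{\mathsf m}
\newcommand{\dn}{\mathrm d}
\newcommand{\hh}{\widetilde h}

\title{Gibbs Measures on Geometric Rough Paths\\ and Double-Bracket Dissipation with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diamantakis, Holm and Pavliotis showed that Lie--Poisson dynamics with double-bracket dissipation has a Gibbs invariant measure when the driver is isotropic Brownian motion with a perturbed L\'evy area. We extend this result to fractional Brownian rough paths of every Hurst index $H\in(1/4,1)$, with anisotropic or degenerate noise. The double bracket is given a memory, whose kernel is the covariance of the noise. We prove that the equation is globally well posed and that the Gibbs measure of the shifted Hamiltonian is stationary. Under H\"ormander's condition, the solution from every initial point converges to this measure in total variation. For analytic Hamiltonians the condition is also necessary. On compact coadjoint orbits, square-integrable densities relax at least as fast as $t^{-2\min(H,1-H)}$. The results apply to the rigid body and the heavy top.
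\end{abstract}

\section{Introduction}

Geometric rough paths (GRP) were introduced into the variational principles of ideal fluid dynamics in \cite{CHLN}, as an extension of stochastic advection by Lie transport \cite{Holm}. A finite-dimensional model for these fluid equations is the rigid body. With Brownian transport noise and double-bracket dissipation, its angular momentum obeys
\begin{equation}\label{rb0}
\dn\Pi=\Pi\times(\Omega\,\dn t+\sigma\circ\dn W)+\vartheta\,\Pi\times(\Pi\times\Omega)\,\dn t,\qquad \Omega=\mathbb I^{-1}\Pi .
\end{equation}
Arnaudon, De Castro and Holm \cite{ACH} showed that \eqref{rb0} has a Gibbs invariant measure on the momentum sphere, at inverse temperature $\beta=2\vartheta/\sigma^2$.

Diamantakis, Holm and Pavliotis \cite{DHP} asked whether the Gibbs property survives on GRP. Their Theorem 3.1 gives a positive answer for isotropic Brownian motion whose L\'evy area is perturbed by a constant antisymmetric matrix. The perturbation shifts the Hamiltonian $h$ to a function $\hh$, and dissipation of $\hh$ preserves the Gibbs measure of $\hh$. Street and Takao \cite{ST} later derived Gibbs-preserving dissipation for general Lie algebras and studied its ergodicity; see also \cite{LS}. These results on invariant measures concern Brownian drivers, for which a Fokker--Planck equation is available.

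Here we answer the question for fractional Brownian motion (fBm) with any Hurst index $H\in(1/4,1)$. This is the full range in which its canonical rough path lift exists \cite{CQ}. For $H\neq1/2$ the instantaneous double bracket cannot balance the noise, as we explain in Section \ref{sec:eq}. We therefore replace \eqref{rb0} by
\begin{equation}\label{rb1}
\dn\Pi=\Pi\times\Big(\widetilde\Omega\,\dn t+\sum_i\xi_i\,\dn\mathbf y^i\Big),\qquad
y^i_t=w^i_t-\beta H\int_0^t(t-s)^{2H-1}\,\xi_i\cdot(\widetilde\Omega_s\times\Pi_s)\,\dn s .
\end{equation}
In this equation $w$ is an fBm, $\mathbf y$ is the rough path above $y$, and $\widetilde\Omega=\nabla\hh$ contains the L\'evy area correction. For $H=1/2$ and $\xi_i=\sigma\hat{\mathbf e}_i$, it is the equation of \cite{DHP}. We treat \eqref{rb1} and its Lie--Poisson analogues for arbitrary noise vectors $\xi_i$.

The choice of kernel follows the fluctuation--dissipation principle \cite{Kubo,Zw}. This principle has been applied to spins with coloured noise in the physics literature \cite{MS,ASH}. The closest rigorous work known to us is that of Jak\v si\'c and Pillet \cite{JP}. They prove mixing, without a rate, for Hamiltonian systems coupled to a Gaussian reservoir that exerts a function-valued force. We adopt their viewpoint that system and reservoir together form a measure-preserving flow with a past and a future. For \emph{additive} fractional noise, an overdamped equation with power-law memory was studied by Li, Liu and Lu \cite{LLL}, who proved convergence to the Gibbs measure for linear forces. See \cite{FL} for numerical work on that model and \cite{Ham} for Markovian lifts of Volterra equations. In \eqref{rb1} the noise is multiplicative and its vector fields do not commute.

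There is also an ergodic theory for fBm-driven equations with memoryless drift, initiated by Hairer \cite{Hai}. In the rough setting, Hairer and Pillai \cite{HP} treat hypoelliptic equations. Deya, Panloup and Tindel \cite{DPT} obtain the rate $t^{-1/8+\varepsilon}$ for $H>1/3$ and invertible diffusion coefficients. These works do not identify the invariant measure, and they do not cover feedback of the solution into the driver. Our convergence proof uses no coupling. It rests on an inequality for conditional expectations of nonlinear functionals of fBm.

\paragraph{Main objectives of this paper.} We prove that the Gibbs measure is stationary on fractional GRP, determine when it attracts all solutions, and bound the rate of attraction.
\begin{itemize}
\item Section \ref{sec:2} formulates the Lie--Poisson equation with memory and associates a flow with it.
\item Section \ref{sec:3} proves stationarity, convergence and the rate. The results are collected in Theorem \ref{main}, whose new content is the case $H\ne1/2$.
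\item Section \ref{sec:4} finds all noise configurations for which the rigid body converges to equilibrium. It also treats the heavy top, an extension proposed in \cite{DHP}.
\item The appendix contains the rough path estimates and the proof that densities exist.
\end{itemize}

\section{The L\'evy Area Correction for Dissipation with Memory}\label{sec:2}

\paragraph{Background.} Let $\mathfrak g$ be the Lie algebra of a connected finite-dimensional Lie group. Let $\cO\subset\mathfrak g^*$ be a closed coadjoint orbit of positive dimension, with Liouville measure $\lambda$. For smooth functions on $\mathfrak g^*$ write
\[
\{F,F'\}(\mu)=\langle\mu,[\nabla F,\nabla F']\rangle,\qquad X_F(\mu)=-\operatorname{ad}^*_{\nabla F}\mu .
\]
The field $X_F=\{\cdot,F\}$ is tangent to $\cO$ and preserves $\lambda$, and $[X_F,X_{F'}]=-X_{\{F,F'\}}$. Fix a smooth Hamiltonian $h$ and vectors $\xi_1,\dots,\xi_d\in\mathfrak g$. Put $\Phi_i=\langle\mu,\xi_i\rangle$ and $V_i=X_{\Phi_i}$, so that $V_i(\mu)=A_i\mu$ is linear.

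Let $\mathsf s$ be an antisymmetric $d\times d$ matrix. Adding $\mathsf s\,(t-s)$ to the second level of a driver adds the drift $\frac12\sum_{i,j}\mathsf s^{ij}[V_i,V_j]$ to the equation \cite{FO,DHP}. For $H\le1/3$, where the lift has a third level, we take this drift as the definition of the perturbation. We may thus use canonical lifts throughout, with
\begin{equation}\label{shift}
\hh=h-\frac12\sum_{i,j}\mathsf s^{ij}\{\Phi_i,\Phi_j\},\qquad b=X_{\hh},\qquad g_i=V_i\hh=\{\hh,\Phi_i\}.
\end{equation}
Fix $\beta>0$. We make the following standing assumption.

\textbf{(A)} There is an inner product on $\mathfrak g^*$ for which every $A_i$ is skew-symmetric and $|\mu\cdot X_h(\mu)|\le C(1+|\mu|^2)$. Moreover, $Z=\int_\cO e^{-\beta\hh}\,\dn\lambda$ is finite.

For a compact group, (A) holds for all $h$ and $\xi_i$. The Gibbs measure is
\[
\m=Z^{-1}e^{-\beta\hh}\lambda .
\]

Fix $H\in(1/4,1)$ and let $\gamma$ be the law of two-sided fBm in $\R^d$. Paths $w:\R\to\R^d$ are taken modulo constants, and $w|_I$ denotes the increments of $w$ within an interval $I$. Appendix \ref{app:rp} describes a set $\cW$ of full $\gamma$-measure on which the canonical lift $\mathbf w$ is defined. This set is invariant under time shifts, time reversal and addition of the memory terms below.

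\subsection{Rough Lie--Poisson equations with memory}\label{sec:eq}

Let $k(t)=H\operatorname{sgn}(t)|t|^{2H-1}$. Its distributional derivative is the covariance of each component of $\dot w$. Our equation is
\begin{equation}\label{eq}
\dn\mu_t=b(\mu_t)\,\dn t+\sum_iV_i(\mu_t)\,\dn\mathbf y^i_t,\qquad y_t=w_t-\beta\int_0^tk(t-s)\,g(\mu_s)\,\dn s .
\end{equation}
For $H=1/2$ the memory term reduces to the drift $-\frac\beta2\sum_ig_iV_i$. Suppose also that $\mathfrak g$ is compact and $\xi_i=\sigma\hat{\mathbf e}_i$ for an orthonormal basis. Then this drift is the double bracket $\vartheta[\mu,[\mu,\nabla\hh]]$ with $\vartheta=\beta\sigma^2/2$, which is the setting of \cite[Theorem 3.1]{DHP}.

To see why memory is needed, suppose that $\cO$ is compact and replace the memory term by the drift $-\vartheta\sum_ig_iV_i$ with $\vartheta>0$. Let $\mu_0\sim\m$ be independent of $w$. The second-order Euler expansion and the identity $\m(V_ig_i)=\beta\,\m(g_i^2)$ give
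\[
\E\,\hh(\mu_t)-\m(\hh)=\Big(\frac\beta2t^{2H}-\vartheta t\Big)\sum_i\m(g_i^2)+o(t^{2H}+t)\qquad(t\to0).
\]
For $H\neq1/2$ the two terms cannot cancel, unless $g$ vanishes on $\cO$.

Let $w_\varepsilon$ be the mollification of $w$ by a smooth, even, compactly supported probability density at scale $\varepsilon$. Let $k_\varepsilon$ be $k$ mollified twice. Then each component of $\dot w_\varepsilon$ has covariance $k_\varepsilon'$, and $k_\varepsilon(0)=0$. The H\"older exponent $\alpha$ and the sequence $\varepsilon\to0$ are fixed in Appendix \ref{app:rp}.

\begin{proposition}\label{wp}
For all $x\in\cO$ and $w\in\cW$, equation \eqref{eq} has a unique locally $\alpha$-H\"older solution $(\mu_t)_{t\in\R}$ with $\mu_0=x$, and this solution stays on $\cO$. On a bounded interval, its $\alpha$-H\"older norm is bounded in terms of $|x|$ and the rough path norm of $\mathbf w$. It is the locally uniform limit of the solutions with $(w_\varepsilon,k_\varepsilon)$ in place of $(w,k)$.
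\end{proposition}

The proof is in Appendix \ref{app:wp}.

\subsection{A note on the evolution of the noise}\label{sec:flow}

The memory accumulated up to time $t$ can be absorbed into the noise. Define
\begin{equation}\label{flow}
w^t_u=w_u-\beta\int_0^tk(u-s)\,g(\mu_s)\,\dn s\quad(u\in\R),\qquad \Theta_t(x,w)=(\mu_t,w^t_{t+\cdot}).
\end{equation}
Then
\begin{equation}\label{restart}
y_u=w^t_u-\beta\int_t^uk(u-s)g(\mu_s)\,\dn s,\qquad w^{t'}_u=w^t_u-\beta\int_t^{t'}k(u-s)g(\mu_s)\,\dn s .
\end{equation}
Hence $\mu_{t+\cdot}$ solves \eqref{eq} with data $\Theta_t(x,w)$. By uniqueness, $(\Theta_t)_{t\in\R}$ is a flow on $\cO\times\cW$. Its past and future $\sigma$-fields are
\[
\cF_t=\sigma\big(\mu_t,\,w^t|_{(-\infty,t]}\big),\qquad \cG_t=\sigma\big(\mu_t,\,w^t|_{[t,\infty)}\big).
\]
If an interval $I$ contains $s$ and $t$, then each of the pairs $(\mu_s,w^s|_I)$ and $(\mu_t,w^t|_I)$ determines the solution between these times. By \eqref{restart}, each pair therefore determines the other. It follows that
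\begin{equation}\label{fields}
\cF_r=\sigma\big(\mu_t,w^t|_{(-\infty,r]}\big)\ \ (r\ge t),\qquad \cG_s=\sigma\big(\mu_t,w^t|_{[s,\infty)}\big)\ \ (s\le t).
\end{equation}
Thus $\cF_t$ increases to the full $\sigma$-field, $\cG_t$ decreases, and $(\mu_s)_{s\ge t}$ is $\cG_t$-measurable.

Since $k$ is odd, $(\mu_{-t})$ solves \eqref{eq} with drift $-b$ and noise $w_{-\cdot}$. This reversal exchanges $\cF_{-t}$ and $\cG_t$. All our arguments apply equally to the drift $-b$.

\section{Application to Stochastic Geometric Mechanics}\label{sec:3}

From now on, $\PP=\m\otimes\gamma$ and $\|\cdot\|$ is the norm of $L^2(\PP)$. All $\sigma$-fields are completed.

\subsection{Invariant Measures}

We begin with coloured noise. Here Liouville's theorem takes the place of the Fokker--Planck equation, as in the heat bath models of \cite{Zw,JP}.

\begin{proposition}\label{coloured}
Let $(\eta_t)_{t\in\R}$ be a continuous centred Gaussian process in $\R^d$ with $K(t,s)=\E[\eta_t\eta_s^\top]$. Let $\mu_0\sim\m$ be independent of $\eta$, and let
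\[
\dot\mu_t=b(\mu_t)+\sum_iV_i(\mu_t)\Big(\eta_t-\beta\int_0^tK(t,s)g(\mu_s)\,\dn s\Big)^i .
\]
Then, for every $T$, the pair $\big(\mu_T,\ \eta-\beta\int_0^TK(\cdot,s)g(\mu_s)\,\dn s\big)$ has the law of $(\mu_0,\eta)$.
\end{proposition}

\begin{proof}
By (A), solutions remain in a bounded set on bounded time intervals, whatever $\eta$ and $K$ are. Suppose first that $\eta_t=E_t\zeta_0$, where $\zeta_0$ is standard Gaussian in $\R^n$ and $E_t$ is a continuous $d\times n$ matrix. The equation is then equivalent to
\[
\dot\mu=b(\mu)+\sum_iV_i(\mu)(E_t\zeta)^i,\qquad \dot\zeta=-\beta E_t^\top g(\mu).
\]
This system preserves $\lambda\otimes\dn\zeta$. It also conserves $\beta\hh+\frac12|\zeta|^2$, whose time derivative is $\beta g\cdot E_t\zeta-\beta\zeta\cdot E_t^\top g=0$. Hence $(\mu_T,\zeta_T)$ has the law of $(\mu_0,\zeta_0)$. The claim follows because $E_u\zeta_T=\eta_u-\beta\int_0^TK(u,s)g(\mu_s)\,\dn s$.

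In general, truncate an orthogonal series expansion of $\eta$. The truncations converge locally uniformly almost surely, and their covariances converge locally uniformly. The solutions converge by Gronwall's inequality, so the identity in law passes to the limit.
\end{proof}

Apply Proposition \ref{coloured} to $\eta=\dot w_\varepsilon$ and let $\varepsilon\to0$. By Proposition \ref{wp} and the convergence $k_\varepsilon\to k$ in $L^1_{\rm loc}$, we obtain the following result.

\begin{proposition}\label{inv}
The flow $\Theta_t$ preserves $\PP$. In particular, under $\PP$ the process $(\mu_t)$ is stationary with marginal law $\m$, and $\mu_t$ is independent of the fBm $w^t$.
\end{proposition}

\subsection{The Past and the Future of the Noise}

Put $\theta=H-\frac12$. Let $I_+^\theta$ and $I_-^\theta$ be the left- and right-sided fractional integrals on $\R$, which are fractional derivatives when $\theta<0$. We use the Mandelbrot--Van Ness representation and its inversion \cite{MVN,PT,Hai}. They provide two-sided Brownian motions $B$ and $\check B$ such that, for test functions $\chi$,
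\begin{equation}\label{mvn}
\int\chi\cdot\dn w=c_H\int I_-^\theta\chi\cdot\dn B=c_H\int I_+^\theta\chi\cdot\dn\check B .
\end{equation}
Moreover, $B|_{(-\infty,r]}$ generates the same $\sigma$-field as $w|_{(-\infty,r]}$, and $\check B|_{[s,\infty)}$ generates the same $\sigma$-field as $w|_{[s,\infty)}$.

For $r,y>0$ let
\[
R(r,y)=\frac{|\sin\pi\theta|}{\pi}\Big(\frac ry\Big)^{\theta}\frac1{r+y}.
\]
This is a form of the linear prediction kernel of fBm \cite{GN}. Schur's test with the function $y^{-1/2}$ shows that its norm on $L^2(0,\infty)$ is at most $|\tan\pi\theta|$. For $\theta>0$, a beta integral gives
\begin{equation}\label{beta}
\int_0^tR(r,y)\,(t-y)^{\theta-1}\,\dn y=(t+r)^{\theta-1}.
\end{equation}

The next lemma applies this kernel to nonlinear functionals. The outer inequality in \eqref{pred} expresses the classical positive angle between past and future \cite{HS}. The middle expression is what will give a rate.

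\begin{lemma}\label{gauss}
Let $f\in L^2(\cF_t)$ and $F=\E[f|\cG_t]$. There is a function $q\ge0$ such that $\|\E[f|\cG_s]\|^2=\|F\|^2+\int_s^tq^2$ for all $s\le t$, and
\begin{equation}\label{pred}
\big\|F-\E[f|\mu_t]\big\|^2\le\int_0^\infty\Big(\int_0^\infty R(r,y)\,q(t-y)\,\dn y\Big)^2\dn r\le\tan^2(\pi\theta)\,\|f-F\|^2 .
\end{equation}
If $\phi\in L^2(\PP)$ and $p(r)=\big(\frac{\dn}{\dn r}\|\E[\phi|\cF_r]\|^2\big)^{1/2}$, then for $t'\ge t$
\begin{equation}\label{cross}
\big|\E\big[F\,(\phi-\E[\phi|\cF_{t'}])\big]\big|\le\frac{|\sin\pi\theta|}{\pi}\int_{t'}^\infty\!\!\int_{-\infty}^t\frac{q(s)\,p(r)}{r-s}\,\dn s\,\dn r .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{inv} we may take $t=0$ and regard $\mu_0$ as an independent parameter. By \eqref{fields} and backward martingale representation,
\[
f=F+\int_{-\infty}^0u_s\cdot\dn\check B_s .
\]
Take $q(s)=\|u_s\|$. The last inequality in \eqref{pred} is then the operator bound for $R$.

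Let $\chi\in C_c^\infty((-\infty,0);\R^d)$ and $v=I_+^\theta\chi$. We claim that
\begin{equation}\label{extend}
v(r)=\frac{\sin\pi\theta}{\pi}\int_0^\infty\Big(\frac ry\Big)^\theta\frac{v(-y)}{r+y}\,\dn y\qquad(r>0).
\end{equation}
For $0<\theta<1$ this follows from \eqref{beta} and Fubini's theorem. Both sides are analytic in the strip $|\operatorname{Re}\theta|<1$, so it also holds for $\theta\le0$.

Let $D$ and $\check D$ be the Malliavin derivatives with respect to $B$ and $\check B$; see \cite{Nua}. Suppose first that $f$ is a smooth bounded cylindrical function of $\mu_0$ and of integrals $\int\chi_j\cdot\dn w$, with $\chi_j$ as above. Put $\bar v(s)=\E[\check D_sf|\cG_0]$. This is a random linear combination of the functions $I_+^\theta\chi_j$, so it satisfies \eqref{extend}. The Clark--Ocone formula gives $\bar v(s)=\E[u_s|\cG_0]$ for $s<0$, while $\check DF=\mathbf 1_{(0,\infty)}\bar v$. Therefore, for $r>0$,
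\begin{equation}\label{DF}
\check D_rF=\operatorname{sgn}(\theta)\int_0^\infty R(r,y)\,\E[u_{-y}|\cG_0]\,\dn y .
\end{equation}

By \eqref{mvn}, $D=S\check D$ with $S=I_-^\theta I_+^{-\theta}$. Comparing Fourier multipliers gives $S=\cos\pi\theta\pm\sin(\pi\theta)\,\mathcal H$, where $\mathcal H$ is the Hilbert transform. Also $S\bar v$ vanishes on $(0,\infty)$, because each $I_-^\theta\chi_j$ does. Hence $DF=-S(\mathbf 1_{(-\infty,0)}\bar v)$ on $(0,\infty)$. That is,
\begin{equation}\label{DF2}
D_rF=\pm\frac{\sin\pi\theta}{\pi}\int_{-\infty}^0\frac{\E[u_s|\cG_0]}{r-s}\,\dn s\qquad(r>0).
\end{equation}
The right sides of \eqref{DF} and \eqref{DF2} are bounded linear maps of $f\in L^2$ into $L^2(\PP\otimes\dn r)$. Since the derivatives are closed operators, both formulas extend to all $f\in L^2(\cF_0)$.

The Gaussian Poincar\'e inequality for fixed $\mu_0$ gives $\|F-\E[F|\mu_0]\|^2\le\int_0^\infty\|\check D_rF\|^2\,\dn r$. Together with \eqref{DF} and Minkowski's inequality, this proves \eqref{pred}. Finally, write $\phi-\E[\phi|\cF_{t'}]=\int_{t'}^\infty u'_r\cdot\dn B_r$, where $\|u'_r\|=p(r)$. The expectation in \eqref{cross} equals $\int_{t'}^\infty\E[D_rF\cdot u_r']\,\dn r$, and \eqref{DF2} gives the bound.
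\end{proof}

\subsection{Convergence to the Gibbs Measure}

Let $\cI$ be the ideal generated by $\Phi_1,\dots,\Phi_d$ in the Lie algebra of functions generated by $h,\Phi_1,\dots,\Phi_d$. H\"ormander's condition reads as follows.

\textbf{(H)} For every $x\in\cO$, the vectors $X_F(x)$ with $F\in\cI$ span $T_x\cO$.

Since $\hh-h\in\cI$, replacing $h$ by $\hh$ does not change $\cI$. In particular, (H) does not depend on the L\'evy area.

Let $Y=(\mu_1,w^1|_{[1,\infty)})$, so that $Y$ generates $\cG_1$. Let $\mathsf Q$ be the law of $Y$ under $\PP$, and let $\mathsf Q_x$ be its law when $\mu_0=x$.

\begin{lemma}\label{dens}
Assume (H). Each $\mathsf Q_x$ has a density $p_x$ with respect to $\mathsf Q$. These densities are uniformly integrable as $x$ ranges over a compact subset of $\cO$.
\end{lemma}

The proof is in Appendix \ref{app:dens}.

\begin{proposition}\label{tail}
Under (H), the $\sigma$-field $\cG_\infty=\bigcap_t\cG_t$ is $\PP$-trivial.
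\end{proposition}

\begin{proof}
Let $F$ be bounded and $\cG_\infty$-measurable. Write $\E[F|\mu_t]=\varphi_t(\mu_t)$.

\emph{Step 1: reduction to functions of the state.} Apply \eqref{pred} to $f=\E[F|\cF_t]$. Since $\|\E[f|\cG_t]-F\|\le\|f-F\|$, we obtain
\[
\|F-\varphi_t(\mu_t)\|\le(1+2|\tan\pi\theta|)\,\big\|F-\E[F|\cF_t]\big\|\longrightarrow0\qquad(t\to\infty).
\]
By stationarity, for every fixed $T$,
\begin{equation}\label{near}
\|\varphi_t(\mu_0)-\varphi_{t+T}(\mu_T)\|\longrightarrow0 .
\end{equation}
Choose $t_n\to\infty$ such that $\varphi_{t_n+1}$ converges weak-$*$ in $L^\infty(\m)$. By Lemma \ref{dens}, $\E[\varphi_{t_n+1}(\mu_1)|\mu_0=x]$ converges for every $x$. Condition \eqref{near} with $T=1$ on $\mu_0$. It follows that $\varphi_{t_n}$ converges in $L^2(\m)$ to a bounded function $\phi_0$. By \eqref{near} again, for every $T>0$ there is a bounded $\phi_T$ with
\begin{equation}\label{frozen}
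\phi_T(\mu_T)=\phi_0(\mu_0)\qquad\PP\text{-a.s.}
\end{equation}
It suffices to show that $\phi_0$ is constant, since its variance equals that of $F$.

\emph{Step 2: removal of the memory.} Let $\psi_t(x,w)$ be the solution of \eqref{eq} with $y=w$. Define $w'=w$ for negative times, and
\[
w'_t=w_t+\beta\int_0^{\min(t,T)}k(t-s)\,g(\psi_s(x,w))\,\dn s\qquad(t\ge0).
\]
The solution of \eqref{eq} with data $(x,w')$ is $\psi_t(x,w)$ on $[0,T]$. By Lemma \ref{girsanov}, the law of $w'$ is absolutely continuous with respect to $\gamma$. Hence \eqref{frozen} implies that $\phi_T(\psi_T(x,w))=\phi_0(x)$ for $\lambda\otimes\gamma$-almost every $(x,w)$.

The diffeomorphism $\psi_T(\cdot,w)$ preserves $\lambda$. For $\chi\in C_c(\cO)$ and almost every $w$ we therefore have
\[
\int\phi_T\;\chi\circ\psi_T(\cdot,w)^{-1}\,\dn\lambda=\int\phi_0\,\chi\,\dn\lambda .
\]
The left side is continuous in $\mathbf w$. By the support theorem, the identity holds for every smooth $w$.

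\emph{Step 3: brackets.} Take $w_t=tu$ with $u\in\R^d$. Then $\phi_T=\phi_0\circ\exp\big(-T(b+\sum_iu_iV_i)\big)$ almost everywhere, for all $u$ and $T>0$. Thus the function $(T,x)\mapsto\phi_0(\exp(-Tb)x)$ is annihilated, as a distribution, by every field $\partial_T+b+\sum_iu_iV_i$. It is therefore annihilated by $\partial_T+b$, by the $V_i$ and by all their brackets. Under (H) these fields span the tangent spaces of the connected manifold $(0,\infty)\times\cO$. Hence $\phi_0$ is constant.
\end{proof}

Let $t\ge1$. The total variation distance between the law of $(\mu_{t+s})_{s\ge0}$ started at $x$ and the stationary law is at most
\begin{equation}\label{tv}
\E\big|\E[p_x(Y)|\cG_t]-1\big| .
\end{equation}
Under (H) this tends to zero, by Proposition \ref{tail} and backward martingale convergence.

Conversely, suppose that $h$ is real analytic and that the spanning condition in (H) fails at $x$. By Nagano's theorem \cite{Nag}, $\R\times\cO$ is partitioned into integral manifolds of the Lie algebra generated by $\partial_t+b$ and the $V_i$. The leaf through $(0,x)$ has dimension at most $\dim\cO$, and $t$ is a submersion on it. Its time slices are therefore $\lambda$-null. The path $(t,\mu_t)$ solves a rough equation whose vector fields are tangent to the leaves. By local uniqueness, the leaf containing it is locally constant in $t$, and hence constant. So the law of $\mu_t$ is singular with respect to $\m$ for every $t$.

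\subsection{The Rate of Convergence}

Assume now that $\cO$ is compact and that (H) holds. Put $\kappa=\min(H,1-H)$ and
\[
c(t)=\sup\big\{\|\E[f(\mu_0)|\cG_t]\|:\ \m(f)=0,\ \m(f^2)=1\big\}.
\]

\begin{proposition}\label{rate}
There is a constant $C$ such that, for $t\ge1$ and all centred $f,\phi$ of unit norm in $L^2(\m)$,
\[
c(t)\le Ct^{-\kappa},\qquad|\E[f(\mu_0)\phi(\mu_t)]|\le Ct^{-2\kappa}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: $c(t)\to0$.} We have $\E[f(\mu_0)|\cG_1]=\int p_x(Y)f(x)\,\m(\dn x)$, and $\int p_x\,\m(\dn x)=1$. The kernel $p\mathbf 1_{\{p\le M\}}$ is Hilbert--Schmidt. By Schur's test, the remainder has squared norm at most $\sup_x\mathsf Q_x(p_x>M)$. This tends to zero as $M\to\infty$, by Lemma \ref{dens}. Thus $f\mapsto\E[f(\mu_0)|\cG_1]$ is compact. By Proposition \ref{tail}, $\E[\,\cdot\,|\cG_t]\to0$ strongly on centred variables. Hence $c(t)\to0$.

\emph{Step 2: a weighted inequality.} Fix $f$ and put
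\[
e(t)=\|\E[f(\mu_0)|\cG_t]\|^2,\qquad\bar e(t)=\|\E[f(\mu_0)|\mu_t]\|^2 .
\]
We claim that
\begin{equation}\label{key}
T^{2\kappa}e(T)\le2\kappa\int_0^Tt^{2\kappa-1}\,\bar e(t)\,\dn t .
\end{equation}
By Lemma \ref{gauss}, $e'=-q^2$, where $q$ vanishes for negative times, and
\begin{equation}\label{ee}
e(t)-\bar e(t)\le\int_0^\infty\Big(\int_0^tR(r,t-s)\,q(s)\,\dn s\Big)^2\dn r .
\end{equation}
If $\theta=0$, then $e=\bar e$, and \eqref{key} follows because $e$ is nonincreasing. Otherwise, the substitution $r\mapsto yy'/r$ shows that $\int_0^\infty R(r,y)R(r,y')\,\dn r$ is even in $\theta$. In estimating \eqref{ee} we may therefore assume that $\theta=\frac12-\kappa>0$.

The Cauchy--Schwarz inequality with weight $s^{\theta-1}$, together with \eqref{beta}, gives
\[
e(t)-\bar e(t)\le\int_0^t\omega(s/t)\,q(s)^2\,\dn s,\qquad\omega(u)=u^{1-\theta}\int_0^\infty R(r,1-u)\,(1+r)^{\theta-1}\,\dn r .
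\]
A second use of \eqref{beta} yields
\[
\int_0^1\omega(u)\,u^{-1-2\kappa}\,\dn u=\int_0^\infty(1+r)^{2\theta-2}\,\dn r=\frac1{2\kappa}.
\]
Multiply by $2\kappa t^{2\kappa-1}$ and integrate over $[0,T]$, substituting $u=s/t$. This gives
\[
2\kappa\int_0^Tt^{2\kappa-1}\big(e(t)-\bar e(t)\big)\,\dn t\le\int_0^Ts^{2\kappa}q(s)^2\,\dn s .
\]
On the other hand, integration by parts gives
\[
2\kappa\int_0^Tt^{2\kappa-1}e(t)\,\dn t=T^{2\kappa}e(T)+\int_0^Ts^{2\kappa}q(s)^2\,\dn s .
\]
The integrals containing $q$ cancel, and \eqref{key} follows.

\emph{Step 3: closing the inequality.} Put $\bar c(L)=L^{-1}\int_0^Lc(s)\,\dn s$ and $f_t=\E[f(\mu_0)|\mu_t]$. The variable $J=\int_L^{2L}f_t\,\dn t$ is $\cG_L$-measurable. Hence
\[
\int_L^{2L}\bar e=\E[f(\mu_0)J]\le e(L)^{1/2}\|J\| .
\]
Stationarity gives $|\E[f_tf_{t'}]|\le c(|t-t'|)\,\|f_t\|\,\|f_{t'}\|$. Therefore $\|J\|^2\le2L\bar c(L)\int_L^{2L}\bar e$, and so
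\[
\int_L^{2L}\bar e\le2L\,\bar c(L)\,e(L).
\]
Put $a_n=2^{2\kappa n}e(2^n)$. Since $2\kappa\le1$, inequality \eqref{key} implies $a_n\le1+2\sum_{j=0}^{n-1}\bar c(2^j)\,a_j$. Apply the discrete Gronwall inequality and take the supremum over $f$. We obtain
\begin{equation}\label{prod}
2^{2\kappa n}\,c(2^n)^2\le\prod_{j=0}^{n-1}\big(1+2\bar c(2^j)\big).
\end{equation}
By Step 1 the product grows subexponentially in $n$. Since $c$ is nonincreasing, this gives $c(t)\le Ct^{-\kappa/2}$. But then $\sum_j\bar c(2^j)<\infty$, and the product is bounded. Thus $c(t)\le Ct^{-\kappa}$.

\emph{Step 4: correlations.} Time reversal gives $\|\E[\phi(\mu_{3t})|\cF_r]\|\le C(3t-r)^{-\kappa}$ for $r<3t$. Let $F=\E[f(\mu_0)|\cG_t]$, so that $\E[f(\mu_0)\phi(\mu_{3t})]=\E[F\phi(\mu_{3t})]$. Inequality \eqref{cross} with $t'=2t$ yields
\[
|\E[f(\mu_0)\phi(\mu_{3t})]|\le\|F\|\,\big\|\E[\phi(\mu_{3t})|\cF_{2t}]\big\|+\frac{|\sin\pi\theta|}{\pi t}\int_0^tq\int_{2t}^{3t}p .
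\]
The first term is $O(t^{-2\kappa})$, and the second vanishes if $H=1/2$. If $H\neq1/2$, then $\kappa<1/2$. Summing the bounds $\int_L^{2L}q\le L^{1/2}c(L)$ over dyadic $L$ gives $\int_0^tq\le Ct^{1/2-\kappa}$. The same argument applies to $p(3t-\cdot)$. So the second term is also $O(t^{-2\kappa})$.
\end{proof}

Propositions \ref{wp}, \ref{inv} and \ref{rate}, together with \eqref{tv} and the converse that follows it, prove our main result. For part (iii), apply Proposition \ref{rate} to a multiple of $f=\rho_0-1$.

\begin{theorem}\label{main}
Let $H\in(1/4,1)$ and $\kappa=\min(H,1-H)$. Let $\mathsf s$ be any L\'evy area perturbation, and assume (A). Consider equation \eqref{eq} with initial data independent of the fBm.
\begin{enumerate}
\item[(i)] The equation has a unique global solution on $\cO$. This solution is stationary if its initial law is
\[
\m(\dn\mu)=Z^{-1}\exp\Big(-\beta\Big(h(\mu)-\Big\langle\mu,\frac12\sum_{i,j}\mathsf s^{ij}[\xi_i,\xi_j]\Big\rangle\Big)\Big)\,\lambda(\dn\mu).
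\]
\item[(ii)] If (H) holds, then from every initial point the law of $(\mu_{t+s})_{s\ge0}$ converges in total variation to the law of this stationary solution as $t\to\infty$. If $h$ is real analytic, then (H) is also necessary for convergence from every initial point.
\item[(iii)] Suppose that (H) holds and $\cO$ is compact. If $\mu_0$ has density $\rho_0\in L^2(\m)$ with respect to $\m$, then the density $\rho_t$ of $\mu_t$ satisfies
\[
\|\rho_t-1\|_{L^2(\m)}\le C\,t^{-2\kappa}\,\|\rho_0-1\|_{L^2(\m)}\qquad(t\ge1).
\]
The total variation distance between the laws of the future paths in (ii) is at most $C\,t^{-\kappa}\|\rho_0-1\|_{L^2(\m)}$. The constant $C$ does not depend on $\rho_0$.
\end{enumerate}
\end{theorem}

\section{Example: Rigid Body Dynamics on Fractional Rough Paths}\label{sec:4}

Identify $\mathfrak{so}(3)^*$ with $\R^3$, choosing the sign of the bracket so that $X_F=\Pi\times\nabla F$. Let $h=\frac12\Pi\cdot\mathbb I^{-1}\Pi$, and let $\cO$ be a sphere. Then \eqref{eq} is \eqref{rb1}, and (A) holds.

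\subsection{Effect of the noise directions on convergence}

\begin{proposition}\label{rigid}
Suppose that the $\xi_i$ are not all zero. The rigid body \eqref{rb1} converges to $\m$ from every initial point, with the bounds of Theorem \ref{main}(iii), except when all the $\xi_i$ are parallel to one vector $\xi$ and either
\begin{enumerate}
\item[(a)] $\xi$ is a principal axis, or
\item[(b)] $h$ is constant on the great circle orthogonal to $\xi$.
\end{enumerate}
In these two cases, convergence fails from some initial points.
\end{proposition}

\begin{proof}
By Theorem \ref{main}, it suffices to decide when (H) holds. If two of the $\xi_i$ are independent, then $\cI$ contains all linear functions, and (H) holds.

Otherwise, choose axes with $\xi=\hat{\mathbf e}_3$ and put $M=\mathbb I^{-1}$. Decompose $h=h_0+h_1+h_2$ by frequency under rotation about $\xi$. Here
\[
h_1=\Pi_3(M_{13}\Pi_1+M_{23}\Pi_2),\qquad h_2=\tfrac14(M_{11}-M_{22})(\Pi_1^2-\Pi_2^2)+M_{12}\Pi_1\Pi_2 .
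\]
Case (a) means $h_1=0$, and case (b) means $h_2=0$. If neither vanishes, repeated brackets with $\Pi_3$ show that $\cI$ contains
\[
\Pi_3,\qquad\Pi_3\Pi_1,\qquad\Pi_3\Pi_2,\qquad\Pi_1\Pi_2,\qquad\Pi_1^2-\Pi_2^2 .
\]
Their gradients span $\R^3$ at every $\Pi\ne0$, so (H) holds. If $h_1=0$, all the vector fields vanish at the poles. If $h_2=0$, they are all tangent to the equator. In both cases (H) fails.
\end{proof}

When the moments of inertia are distinct, a single scalar noise therefore suffices unless it points along one of five axes. These are the three principal axes and the normals to the two separatrix planes.

\subsection{The heavy top}

On $\mathfrak{se}(3)^*$, let $h=\frac12\Pi\cdot\mathbb I^{-1}\Pi+\boldsymbol\chi\cdot\Gamma$ with $\boldsymbol\chi\ne0$, and let $\Phi_i=\xi_i\cdot\Pi$. Consider the noncompact orbit $\{|\Gamma|=1,\ \Pi\cdot\Gamma=\text{const}\}$. The fields $V_i=(\Pi\times\xi_i,\Gamma\times\xi_i)$ are skew for the Euclidean inner product, and $\mu\cdot X_h=\Pi\cdot(\Gamma\times\boldsymbol\chi)$. The measure $\lambda$ is area measure in $\Gamma$ times Lebesgue measure on the planes of admissible $\Pi$. Hence $Z<\infty$, and (A) holds.

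Suppose that two of the $\xi_i$ are independent. Then $\cI$ contains $v\cdot\Pi$ and $\{v\cdot\Pi,h\}$ for all $v\in\R^3$, and it is invariant under infinitesimal rotations. The kinetic energy lies in the rotation representations of dimensions one and five. The potential energy lies in the representation of dimension three. Separating these components shows that $\cI$ contains every $v\cdot\Gamma$. Thus $\cI$ contains all linear functions, and (H) holds. For every $H\in(1/4,1)$ and every L\'evy area, the heavy top therefore converges to its shifted Gibbs measure from every initial point.

\subsection{Rigid body dynamics driven by coloured noise}

Proposition \ref{coloured} also applies at finite correlation time. Take the stationary Ornstein--Uhlenbeck noise used in \cite{DHP}, for which
\[
K(t,s)=\varepsilon^{-2}e^{-A(t-s)/\varepsilon^2}\,\Sigma\qquad(t\ge s).
\]
Use this kernel in the double bracket and set $\mathsf s=0$. Then the \emph{unshifted} Gibbs measure is preserved exactly for every $\varepsilon>0$. This remains true when $A$ is not symmetric, which is the case that generates a L\'evy area in the white noise limit.

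\section{Summary and concluding remarks}

The Gibbs property of double-bracket dissipation extends from Brownian motion to every canonical fractional Brownian rough path, once the dissipation has the memory of the noise. The L\'evy area shifts the Gibbs measure as in \cite{DHP}. It has no effect on condition (H), which for analytic Hamiltonians decides whether all solutions converge.

We do not claim that the exponents in Theorem \ref{main}(iii) are optimal. For $H=1/2$ they are not, since relaxation on compact orbits is then exponential. We have not obtained a rate for point initial data or for noncompact orbits. The extension to infinite-dimensional coadjoint orbits, such as those of ideal fluids, is not addressed here.

\appendix
\section{Appendix}

\subsection{Facts from the theory of rough paths}\label{app:rp}

Choose exponents satisfying
\[
\max(\tfrac14,\tfrac H2)<\alpha<\min(H,\tfrac12),\qquad2\alpha<\nu<\min(2H,1),\qquad\max(\nu,1-\alpha)<\nu'<\min(1,\alpha+\nu).
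\]
The last choice is possible because $2\alpha+\nu>4\alpha>1$. We write $\|\cdot\|_\alpha$ for the H\"older norm, including the supremum norm.

Call a path $\ell$ \emph{admissible} if it is locally the sum of a $\nu'$-H\"older path and an absolutely continuous path whose variation on $[s,t]$ is at most $C|t-s|^\nu$. We use the following facts from \cite[Chapters 9--12 and 15]{FV}.
\begin{itemize}
\item The lifts of the mollified fBm converge locally in the $\alpha$-H\"older rough path metric. The convergence is almost sure along a fixed sequence $\varepsilon\to0$.
\item Translation of a rough path by a path of complementary Young regularity is well defined and continuous. This covers admissible paths, since $\alpha+\nu'>1$ and $\nu>\alpha$.
\item Solution flows of rough equations, and their spatial derivatives, depend continuously on the driver.
\item The support of the fBm rough path on $[0,T]$ contains the lifts of all smooth paths.
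\end{itemize}
Let $\cW$ be the set of paths for which the convergence in the first item holds. It is invariant under time shifts, reversal and addition of admissible paths. The lift commutes with these operations.

\subsection{Proof of Proposition \ref{wp}}\label{app:wp}

By time reversal it suffices to work on $[0,T]$. The kernel $k^T=k\mathbf 1_{[0,T]}$ satisfies
\begin{equation}\label{kb}
\int_s^t|k^T|\le C|t-s|^\nu,\qquad\|k^T(\cdot+\delta)-k^T\|_{L^1(\R)}\le C\delta^\nu .
\end{equation}
The same bounds hold for $k_\varepsilon$, uniformly in $\varepsilon$.

For $G\in C^\alpha[0,T]$, write
\begin{equation}\label{split}
\int_0^tk(t-s)G_s\,\dn s=G_0\int_0^tk(s)\,\dn s+\big(k^T*(G-G_0)\big)(t),
\end{equation}
where $G-G_0$ is extended by constants outside $[0,T]$. A second difference of this convolution is the convolution of the first differences of its factors. By \eqref{kb}, it is at most $C\|G\|_\alpha\delta^{\alpha+\nu}$. The convolution therefore has $\nu'$-H\"older norm at most $C\|G\|_\alpha$, and \eqref{split} is admissible. The paths $w^t-w$ are also admissible. To see this, subtract from $g(\mu)$ its affine interpolant on the interval between $0$ and $t$, and argue in the same way.

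Let $U$ solve $\dn U=\sum_iA_iU\,\dn\mathbf w^i$ with $U_0=I$. It is orthogonal and $\alpha$-H\"older. With $\mu=Uz$, equation \eqref{eq} becomes the Young equation
\begin{equation}\label{young}
z_t=x+\int_0^tU^{-1}b(Uz)\,\dn s+\sum_i\int_0^tU^{-1}A_iUz\,\dn\ell^i,\qquad\ell_t=-\beta\int_0^tk(t-s)\,g(U_sz_s)\,\dn s .
\end{equation}
For a given admissible $\ell$, this equivalence is the product rule for smooth drivers, and it passes to the limit by continuity.

The matrices $U^{-1}A_iU$ are skew-symmetric, as are the commutators $[A_i,A_j]$ that enter $b$. Assumption (A) therefore gives
\[
1+|z_t|^2\le(1+|x|^2)\,e^{Ct}.
\]
Hence $b$ and $g$ may be multiplied by a smooth cutoff without changing the solutions.

Let $\mathcal Mz$ be the right side of \eqref{young}. Young's inequality and \eqref{split} give
\begin{equation}\label{M}
\|\mathcal Mz\|_\nu\le C(1+\|z\|_\alpha)^2 ,
\end{equation}
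where $C$ depends on $|x|$, $T$ and $\|U\|_\alpha$. They also show that $\mathcal M:C^\alpha\to C^\nu$ is Lipschitz on bounded sets.

The map $\mathcal M$ is causal. Suppose that a solution is known on $[0,t_0]$, and consider its extensions to $[t_0,t_0+\delta]$ with $\alpha$-H\"older seminorm at most one there. Passing from $C^\nu$ to $C^\alpha$ on this interval gains a factor $\delta^{\nu-\alpha}$. Thus $\mathcal M$ is a contraction on these extensions for small $\delta$, and $\delta$ depends on the known solution only through its $\alpha$-H\"older norm. This proves local existence and uniqueness.

The supremum bound and interpolation give $\|z\|_\alpha\le C\|z\|_\nu^{\alpha/\nu}$. Since $2\alpha<\nu$, inequality \eqref{M} bounds $\|z\|_\nu$ a priori. The solution is therefore global. It stays on the closed submanifold $\cO$, to which all the vector fields are tangent.

These estimates are uniform for $(w_\varepsilon,k_\varepsilon)$. The corresponding paths $z^\varepsilon$ are thus bounded in $C^\nu$ and have limit points in $C^\alpha$. Also $U^\varepsilon\to U$ in $C^\alpha$. Along a convergent subsequence, the first term of \eqref{split} converges in total variation. The second converges uniformly and stays bounded in $C^{\nu'}$. Hence the Young integrals converge, every limit point solves \eqref{young}, and uniqueness gives convergence of the whole sequence. \qed

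\subsection{Absolute continuity}\label{app:dens}

\begin{lemma}\label{girsanov}
Let $G$ be an $\alpha$-H\"older process on $[0,T]$, adapted to the past of $w$. Put $y=w$ for negative times and $y_t=w_t+\int_0^{\min(t,T)}k(t-s)G_s\,\dn s$ for $t\ge0$. For every measurable set $N$ of paths and every $M>0$,
\[
\gamma(y\in N)\le\gamma(\|G\|_\alpha>M)+e^{CM^2}\gamma(N)^{1/2}.
\]
\end{lemma}

\begin{proof}
The added path is a multiple of $I_+^{2H}(\mathbf 1_{[0,T]}G)$. By \eqref{mvn}, it is produced by replacing $\dn B$ with $\dn B+a\,\dn t$, where $a$ is a multiple of $I_+^\theta(\mathbf 1_{[0,T]}G)$. The process $a$ is adapted and vanishes for negative times.

Since $-\theta<1/4<\alpha$, the integral formula for $I_+^\theta$ (Marchaud's formula when $\theta<0$) gives
\[
|a_t|\le C\|G\|_\alpha\times\begin{cases}t^{\min(\theta,0)}+|t-T|^{\min(\theta,0)},&0<t\le2T,\\ t^{\theta-1},&t>2T.\end{cases}
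\]
As $|\theta|<1/2$, it follows that $\|a\|_{L^2(0,\infty)}\le C'\|G\|_\alpha$. Stop $a$ when its accumulated $L^2$ norm reaches $C'M$. Girsanov's theorem and the Cauchy--Schwarz inequality then give the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dens}]
It suffices to show that $\mathsf Q_{x_n}(N_n)\to0$ whenever $x_n\to x$ and $\mathsf Q(N_n)\to0$.

\emph{Step 1: removal of the memory.} Apply Lemma \ref{girsanov} with $T=1$ and $G=-\beta g(\mu)$. The resulting path $y$ satisfies $Y=(\psi_1(x_n,y),\,y|_{[1,\infty)})$. By Proposition \ref{wp}, $\|G\|_\alpha$ is tight uniformly in $n$. It is therefore enough to prove that
\begin{equation}\label{goal}
\gamma\big\{(\psi_1(x_n,w),\,w|_{[1,\infty)})\in N_n\big\}\longrightarrow0 .
\end{equation}

\emph{Step 2: surjectivity.} This is the standard true roughness argument; compare \cite{CF,HP} and \cite[Chapter 11]{FH}. Let $J_s$ be the derivative of $\psi_s(\cdot,w)$ at $x$. The derivative of $\psi_1(x,w)$ in a smooth direction $\ell$ is
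\[
J_1\int_0^1\sum_iJ_s^{-1}V_i(\psi_s)\,\dot\ell^i_s\,\dn s .
\]
We show that, almost surely, these vectors span the tangent space.

If they do not, there is a nonzero covector $p\in T_x^*\cO$ for which the functions $r^X_s=\langle p,J_s^{-1}X(\psi_s)\rangle$ vanish on $[0,1]$ for $X=V_1,\dots,V_d$. For every smooth field $X$ on $\cO$,
\begin{equation}\label{rX}
\dn r^X=r^{[b,X]}\,\dn s+\sum_ir^{[V_i,X]}\,\dn\mathbf w^i .
\end{equation}
Thus $r^X\equiv0$ implies $\sum_ir_s^{[V_i,X]}(w^i_t-w^i_s)=O(|t-s|^{2\alpha})$.

For rational $s$, let $M_\delta$ be the matrix with rows $\delta^{-H}(w_{s+j\delta}-w_s)$, $1\le j\le d$. It is almost surely invertible, and its law does not depend on $\delta$. Since $2\alpha>H$, we have $\delta^{2\alpha-H}\|M_\delta^{-1}\|\to0$ almost surely along a deterministic sequence. This event does not depend on $p$ or $X$. On it, $r_s^{[V_i,X]}=0$ for all $i$ and all rational $s$, and hence for all $s$ by continuity.

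By iteration, all further brackets with the $V_j$ give zero as well. The rough integral in \eqref{rX} then vanishes, so $r^{[b,X]}\equiv0$. By induction, $p$ annihilates $X_F(x)$ for all $F\in\cI$. This contradicts (H).

\emph{Step 3: finite-dimensional conditioning.} Choose paths $\ell_1,\ell_2,\dots$ that are orthonormal in the Cameron--Martin space of $\gamma$. Choose them so that their derivatives lie in $C_c^\infty((0,1);\R^d)$ and have dense span in $L^2((0,1);\R^d)$. For fixed $L$, write
\[
w=w'+\sum_{j\le L}\zeta_j\ell_j,
\]
where $\zeta$ is standard Gaussian and independent of $w'$. Then $w|_{[1,\infty)}=w'|_{[1,\infty)}$.

For fixed $w'$, the maps $\Psi_n(\zeta)=\psi_1(x_n,w)$ converge in $C^1_{\rm loc}$ to $\Psi(\zeta)=\psi_1(x,w)$. Take a compact set on which $\Psi$ is a submersion. By the inverse function theorem, the images under $\Psi_n$ of Gaussian measure on this set have uniformly bounded densities with respect to $\m$, for large $n$.

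By Proposition \ref{inv}, $\mathsf Q$ is the product of $\m$ and the law of $w|_{[1,\infty)}$. The sections of $N_n$ at $w'|_{[1,\infty)}$ therefore have $\m$-measure tending to zero in probability. Consequently, the upper limit in \eqref{goal} is at most the probability that $\Psi$ is not a submersion at $\zeta$. By Step 2, this probability tends to zero as $L\to\infty$.
\end{proof}

\end{document}
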